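\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Holomorphic sections and configuration spaces of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
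\begin{abstract}
Let $E$ be a general vector bundle of rank $r$ on a compact Riemann surface of genus $g$. After completion at any prime not dividing $r$, the space of holomorphic sections of $\PP(E)$ of a given degree is homotopy equivalent to an $r^g$-sheeted cover of a configuration space of the surface. For ruled surfaces, we deduce all of the Betti numbers.
\end{abstract}
\maketitle

\section{Introduction}
This paper compares two spaces attached to a compact Riemann surface $C$ of genus $g$. The first is the space $B_k(C)$ of $k$-element subsets of $C$. The second is
\[
\Sect_k(E)=\{\text{holomorphic sections $\sigma$ of $\PP(E)\to C$}\mid \sigma\cdot\sigma=k+g-1\},
\]
where $E$ is a vector bundle of rank two and $k\equiv \deg E+g-1\pmod 2$. As $k$ grows, each approximates a space of continuous sections of a sphere bundle over $C$. We prove a comparison that holds for every $k$ and in every homological degree.

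Choose a symplectic basis $a_1,b_1,\dots,a_g,b_g$ of $H^1(C;\Z/2)$. A loop of configurations traces out a cycle in $C$, on which we may evaluate $a_1,\dots,a_g$. This defines a cover $\widetilde B_k(C)\to B_k(C)$ with group $(\Z/2)^g$. Recall that $E$ is \emph{very stable} if it has no nonzero nilpotent Higgs field $E\to E\otimes K_C$, and that a general bundle is very stable (see \cite{Laumon}).

\begin{thm}\label{thm:intro}
Let $E$ be a very stable bundle of rank two. For every $k\geq0$ of the above parity and every odd prime $\ell$, the spaces $\Sect_k(E)$ and $\widetilde B_k(C)$ have the same $\ell$-profinite homotopy type. In particular, they are $\ell$-locally stably equivalent, they have isomorphic cohomology rings over $\F_\ell$ and $\Z_\ell$, and they have isomorphic homology over $\Z[\frac12]$.
\end{thm}

This is a case of Theorem \ref{thm:main}, which allows any rank and any number of punctures. Its consequences are arranged as follows.

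\begin{center}
{\def\arraystretch{1.2}
\begin{tabular}{c c}
Subject & Result\\ \hline
Based rational maps & Corollary \ref{cor:rational}\\
Sections of projective bundles & Corollary \ref{cor:sections}\\
Maps $C\to\PP^{r-1}$ with prescribed values & Corollary \ref{cor:values}\\
Betti numbers in rank two & Corollary \ref{cor:betti}
\end{tabular}}
\end{center}

In genus zero, much is known. Following work of Segal \cite{Segal}, Cohen--Cohen--Mann--Milgram \cite{CCMM} proved that the space of based rational functions of degree $d$ is stably equivalent to $B_{2d}(\C)$. The cohomology rings of these spaces at odd primes are also known to agree; see \cite{Deshpande}. Analogues in higher rank are due to Vassiliev \cite{Vassiliev}, Guest--Kozlowski--Yamaguchi \cite{GKY}, Farb--Wolfson \cite{FW}, and Kozlowski--Yamaguchi \cite{KY}. In positive genus, there are results in a stable range \cite{Segal,Banerjee,Aumonier,TT}, and Kallel--Milgram \cite{KM} made calculations for elliptic and hyperelliptic curves. When $k=0$, our results recover the classical count of $r^g$ maximal line subbundles, and the count of $r^g$ maps with prescribed values \cite{BDW,FL}.

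Our main contribution is an extension of the Cohen--Cohen--Mann--Milgram theorem to every genus, away from the primes dividing the rank, which moreover holds before suspension. Combined with the computation of Drummond-Cole--Knudsen \cite{DCK}, it determines every Betti number of $\Sect_k(E)$. There are two limitations. The statement is false in general at primes dividing the rank. It also does not cover the space of all holomorphic maps $C\to\PP^{r-1}$ when $g>0$, since the trivial bundle is then not general in our sense.

The proof passes through positive characteristic. Over an algebraically closed field of characteristic two, the polynomial $a(z^2)+zb(z^2)$ is squarefree exactly when $a$ and $b$ are coprime, so a configuration in the line is the same thing as a rational function. On a curve, the corresponding statement concerns the direct image of a line bundle under Frobenius. If the curve is ordinary, then the space of sections of this ruled surface is \emph{isomorphic} to an \'etale cover of the configuration space. We lift this one variety to characteristic zero in two ways, and we show that neither lift changes its $\ell$-profinite homotopy type.

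Quot schemes of Frobenius direct images have been lifted to characteristic zero before, in order to count their points, by Lange--Pauly \cite{LP} and Wakabayashi \cite{Wakabayashi}. Here the idea is applied to open subsets of Quot schemes of arbitrary dimension. We control their boundaries with the stratification by base points, which is familiar from \cite{Segal,KM,FW}.

\section{Recollections}

\subsection{General conventions}
Curves are smooth, projective, and connected. The canonical bundle of $C$ is $K$ and its Jacobian is $J$. We write $\PP(E)$ for the bundle of lines in $E$. If $X\subset C$ is open, then $X^{(k)}$ is its $k$th symmetric power, and $B_k^{<n}(X)\subset X^{(k)}$ is the open set of divisors whose multiplicities are all less than $n$. Thus $B_k(X)=B_k^{<2}(X)$. Betti numbers $\beta_i$ are rational.

A map of pro-spaces is an \emph{$\ell$-equivalence} if it induces an isomorphism on $H^*(-;\F_\ell)$. We write $Y\sim_\ell Z$, and say that $Y$ and $Z$ have the same \emph{$\ell$-profinite homotopy type}, if they are joined by a zigzag of $\ell$-equivalences. A Noetherian scheme is regarded as a pro-space through its \'etale homotopy type, whose cohomology is \'etale cohomology. For a complex variety $Y$, we have $Y\sim_\ell Y(\C)$ \cite[Theorem 12.9]{AM}.

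\begin{lemma}\label{lem:consequences}
Let $Y\sim_\ell Z$ be finite complexes. Then their cohomology rings over $\F_\ell$ and $\Z_\ell$ are isomorphic, and there is a map $\Sigma^\infty Y_+\to\Sigma^\infty Z_+$ that is an $\ell$-local equivalence.
\end{lemma}
\begin{proof}
By the five lemma, an $\ell$-equivalence induces an isomorphism on cohomology with coefficients in $\Z/\ell^a$, which gives the first claim. More generally, it does so with coefficients in any spectrum $M$ for which $\bigoplus_i\pi_iM$ is a finite $\ell$-group. Writing $Y$ and $Z$ also for the suspension spectra, we obtain isomorphisms $\theta:[Z,M]\cong[Y,M]$, natural in $M$.

Let $M_a$ be the Postnikov truncation of $Z/\ell^a$ in a fixed degree exceeding $\dim Y$ and $\dim Z$. Applying $\theta$ to the maps $Z\to M_a$ gives an element of
\[\lim_a\,[Y,Z/\ell^a]=[Y,Z]\otimes\Z_\ell.\]
Its component in $[Y,M_1]$ therefore lifts to a map $f:Y\to Z$. Every class in $H^*(Z;\F_\ell)$ factors through $M_1$, so $f^*=\theta$ on mod $\ell$ cohomology by naturality. Hence $f$ is an $\ell$-local equivalence.
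\end{proof}

\subsection{Specialization}\label{subsec:specialization}
Let $T$ be the spectrum of a strictly henselian Noetherian local ring in which $\ell$ is invertible, and let $\F$ be a finite extension of $\F_\ell$. Call a bounded complex of $\F$-sheaves on $T$ \emph{constant} if its cohomology sheaves are constant of finite rank. This property is preserved by cones, summands, and tensor products. We use the following facts from \cite[X]{SGA1} and \cite[XII, XVI]{SGA4}.
\begin{enumerate}
\item[(E1)] If $f:Y\to T$ is smooth and proper and $\LL$ is an $\F$-local system on $Y$, then $Rf_*\LL$ is constant.
\item[(E2)] If $Y\to T$ is proper, then restriction to the closed fiber is an equivalence on finite \'etale covers and an isomorphism on $H^*(-;\Z/N)$ for every $N$.
\end{enumerate}

\begin{lemma}\label{lem:specialization}
Let $f:Y\to T$ be smooth, separated, of finite type, and of relative dimension $k$. If $Rf_!\F$ is constant, then the map from any geometric fiber to $Y$ is an $\ell$-equivalence.
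\end{lemma}
\begin{proof}
By Poincar\'e duality \cite[XVIII]{SGA4}, cup product and trace give an isomorphism
\[Rf_*\F(k)[2k]\cong R\mathcal{H}om(Rf_!\F,\F).\]
The formation of $Rf_!$, of the cup product, and of the trace commutes with base change. So does the dual of a constant complex. Thus $Rf_*\F$ is constant and commutes with base change. Since $T$ is strictly henselian, its global sections map isomorphically to each stalk.
\end{proof}

\subsection{Lagrangian covers}\label{subsec:covers}
Let $C$ be a curve over an algebraically closed field. The Abel--Jacobi map identifies $H^1(J;\Z/N)$ with $H^1(C;\Z/N)$. A tuple $\phi=(\phi_1,\dots,\phi_g)$ of such classes defines a cover $J_\phi\to J$ with group $(\Z/N)^g$. We call $\phi$ \emph{Lagrangian of level $N$} if $J_\phi$ is connected and all products $\phi_i\smile\phi_j$ vanish in $H^2(C;\Z/N)$. The characteristic is allowed to divide $N$.

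Given a map $Y\to\Pic^d(C)\cong J$, we write $Y_\phi$ for the pullback of $J_\phi$. This applies in particular to $B_k^{<n}(X)$.

Over $\C$, a Lagrangian tuple is the first half of a symplectic basis. The mapping class group of a surface with marked points surjects onto $\mathrm{Sp}_{2g}(\Z/N)$, so it acts transitively on Lagrangian tuples. In particular, $B_k(C)_\phi\cong\widetilde B_k(C)$ when $N=2$.

\section{Spaces of sections}

\subsection{Technical setup}
We work over an algebraically closed field $\kappa$. The definitions extend in the evident way to families over a Noetherian base.

\begin{defi}
A \emph{datum} $\DD$ of type $(g,m,r,k)$ consists of a curve $C$ of genus $g$, distinct points $x_1,\dots,x_m\in C$, a vector bundle $E$ of rank $r\geq1$ with $\chi(E)=k+1-g$, and nonzero linear maps $\lambda_i:E|_{x_i}\to\kappa$.
\end{defi}

We set $X=C\setminus\{x_1,\dots,x_m\}$. For $I\subset\{1,\dots,m\}$, let $E_I\subset E$ be the subsheaf of sections killed by $\lambda_i$ for all $i\in I$. Let $Q_e(E)$ be the scheme of pairs $(L,s)$ up to isomorphism, where $L$ is a line bundle of degree $-e$ and $0\neq s\in H^0(E\otimes L)$. This is the Quot scheme of subsheaves $L^{-1}\subset E$. It is projective, and it is empty for large $e$. Consider the open subschemes
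\begin{align*}
Q_e^\circ&=\{(L,s)\in Q_e(E)\mid \lambda_i(s)\neq0\text{ for all }i\},\\
S^n_e&=\{(L,s)\in Q_e^\circ\mid s\text{ has no zero of order at least }n\}.
\end{align*}
Our object of study is $S^n(\DD)=S^n_0$, which maps to $J$ by $(L,s)\mapsto L$.

This family of spaces contains both sides of our comparison. If $n=1$, then $S^1(\DD)$ is the space of sections of $\PP(E)$ that avoid the hyperplanes $\ker\lambda_i$ and whose normal bundle has Euler characteristic $k$. If $r=1$, then $S^n(\DD)=B_k^{<n}(X)$.

A pair $(L,s)\in Q_e(E)$ is \emph{unobstructed} if the map
\[s:H^1(C,\OO)\to H^1(C,E\otimes L)\]
is surjective. A datum is \emph{unobstructed} if every point of $Q_e(E_I)$ is unobstructed, for all $I$ and all $e\geq0$. We write $\Bun$ for the smooth irreducible stack of bundles on $C$ of a given rank and degree.

\begin{lemma}\label{lem:unobstructed}\leavevmode
\begin{enumerate}
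\item Unobstructedness is an open condition in families of data. For a family of unobstructed data, $Q_e(E_I)$ is smooth over the base, of relative dimension $k-|I|-re$, for all $e\geq0$.
\item If $E$ is very stable, then every pair $(L,s)$ is unobstructed.
\item In any characteristic, there is a dense open substack of $\Bun$ over which every pair $(L,s)$ is unobstructed. Every pointed curve carries unobstructed data for all $r$ and $k$.
\end{enumerate}
\end{lemma}

The proof is given in Section \ref{sec:main}, along with that of our main result.

\begin{thm}\label{thm:main}
Let $\DD$ be an unobstructed datum of type $(g,m,r,k)$ over $\C$, with $k\geq0$, and let $\phi$ be Lagrangian of level $r$. For every $n\geq1$ and every prime $\ell\nmid r$,
\[S^n(\DD)\sim_\ell B_k^{<rn}(X)_\phi.\]
\end{thm}

The simplest example is the following.

\begin{corollary}\label{cor:rational}
For $\ell\nmid r$, the space of based holomorphic maps $\PP^1\to\PP^{r-1}$ of degree $d$ has the $\ell$-profinite homotopy type of $B_{rd}^{<r}(\C)$.
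\end{corollary}
\begin{proof}
Take $x_1=\infty$ and $E=\OO(d)\oplus\OO(d-1)^{r-1}$, and let $\lambda_1$ be the first coordinate. Then $k=rd$. Neither $E$ nor $E_{\{1\}}=\OO(d-1)^r$ has a nonzero Higgs field.
\end{proof}

To obtain Betti numbers in rank two, we need the homology of $B_k(X)$ twisted by a nontrivial character $\psi:H_1(C;\Z)\to\{\pm1\}$. For $g\geq1$, put
\[
A(u)=\sum_{j=0}^{g-1}\left[\binom{2g-2}{j}-\binom{2g-2}{j-2}\right]u^j,\qquad A^*(u)=u^{2g}A(u^{-1}).
\]

\begin{thm}\label{thm:twisted}
With $u=tw$, the series $\sum_{i,k}\dim H_i(B_k(X);\Q_\psi)\,t^iw^k$ is equal to
\[
\frac{A(u)+t^{-1}A^*(u)}{(1-u^2)^{2g}}\cdot
\begin{cases}
1+tu^2& m=0\\
(1+u)(1-u)^{1-m}& m\geq1.
\end{cases}
\]
\end{thm}

This calculation is carried out in Section \ref{sec:twisted}.

\subsection{Results}
In this subsection we work over $\C$, and $\phi$ is Lagrangian of level $r\geq2$.

\begin{corollary}\label{cor:sections}
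Let $E$ be very stable of rank $r$, and let $k\geq0$ satisfy $k\equiv\chi(E)+g-1\pmod r$. For $\ell\nmid r$, the space of holomorphic sections of $\PP(E)$ whose normal bundle has Euler characteristic $k$ has the $\ell$-profinite homotopy type of $B_k^{<r}(C)_\phi$.
\end{corollary}
\begin{proof}
Twist $E$ by a line bundle so that $\chi(E)=k+1-g$, and apply Lemma \ref{lem:unobstructed}(2) and Theorem \ref{thm:main}.
\end{proof}

Theorem \ref{thm:intro} follows by taking $r=2$ and applying Lemma \ref{lem:consequences}. The statement over $\Z[\frac12]$ holds because a finitely generated $\Z[\frac12]$-module is determined by its localizations.

\begin{remark}
The prime $2$ must be excluded from Theorem \ref{thm:intro}. Take $C=\PP^1$, $E=\OO^2$, and $k=2d+1$ with $d\geq1$. The two spaces are the complements in $\PP^k$ of the resultant and of the discriminant. These are irreducible hypersurfaces of degrees $2d$ and $4d$, so the first homology groups are $\Z/2d$ and $\Z/4d$.
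\end{remark}

Prescribing enough values of a map to projective space has the same effect as twisting the target.

\begin{corollary}\label{cor:values}
Let $C$ be any curve. Suppose that $m\geq d+(r^2-1)g$ and that $k=rd-(r-1)(m+g-1)$ is nonnegative. For general points $x_1,\dots,x_m\in C$ and $y_1,\dots,y_m\in\PP^{r-1}$, and for all $\ell\nmid r$,
\[
\{f:C\to\PP^{r-1}\text{ holomorphic of degree }d\mid f(x_i)=y_i\}\sim_\ell B_k^{<r}(X)_\phi.
\]
\end{corollary}
\begin{proof}
Let $V=\OO^r$, and let $V_y\subset V$ be the subsheaf of sections whose value at each $x_i$ lies in the line $y_i$. Let $E$ be the twist of $V_y$ by a line bundle of degree $d$, and let $\lambda_i$ record the value in $y_i$. The space on the left is $S^1(\DD)$, so we must show that $\DD$ is unobstructed.

If $|I|>d$, then $Q_e(E_I)$ is empty for $e\geq0$. Otherwise, $E_I$ is a twist of the bundle $V_y$ formed using only the points not in $I$, and there are at least $(r^2-1)g$ of these. By Lemma \ref{lem:unobstructed}(1) and (3), it suffices to show that, with this many points, the map $(y,M)\mapsto V_y\otimes M$, for $M\in J$, is smooth onto its image in $\Bun$ at some point. That is, we must show that the variation of $y$ surjects onto $H^1(\End_0V_y)$, where $\End_0$ denotes traceless endomorphisms.

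Inside the sheaf of rational endomorphisms, let $\mathcal{P}=\End_0V\cap\End_0V_y$ and $\mathcal{R}=\End_0V+\End_0V_y$. The tangent space at $y$ is $H^0(\End_0V/\mathcal{P})$, and the Kodaira--Spencer map is, up to sign, the connecting map of
\[0\to\End_0V_y\to\mathcal{R}\to\End_0V/\mathcal{P}\to0.\]
Its cokernel is $H^1(\mathcal{R})$. The trace pairing identifies the dual of $\mathcal R$ with $\mathcal P$, so the cokernel is dual to $H^0(\mathcal{P}\otimes K)$. This is the space of traceless matrices of holomorphic $1$-forms that preserve $y_i$ at $x_i$ for each $i$. The space of all traceless matrices of holomorphic $1$-forms has dimension $(r^2-1)g$, and a nonzero one does not preserve a general line at a general point. Each general condition therefore lowers the dimension until it reaches zero.
\end{proof}

\begin{corollary}\label{cor:betti}
Let $\DD$ be unobstructed of rank two. Then $\beta_i(S^1(\DD))-\beta_i(B_k(X))$ is zero if $g=0$, and otherwise it is $2^g-1$ times the coefficient of $t^iw^k$ in Theorem \ref{thm:twisted}. In particular, let $c_k$ and $c_k^*$ be the coefficients of $u^k$ in $A(u)/(1-u^2)^{2g}$ and $A^*(u)/(1-u^2)^{2g}$. For $E$ very stable and $g\geq1$,
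\[
\beta_i(\Sect_k(E))=\beta_i(B_k(C))+(2^g-1)\cdot
\begin{cases}
c_k^*& i=k-1\\
c_k+c^*_{k-2}& i=k\\
c_{k-2}& i=k+1\\
0&\text{otherwise.}
\end{cases}
\]
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} with $\ell=3$, and decompose the rational homology of $B_k(X)_\phi$ according to the $2^g$ characters of the deck group.
\end{proof}

The numbers $\beta_i(B_k(X))$ are given explicitly in \cite[Proposition 3.5 and Corollaries 4.5--4.7]{DCK}. Figure \ref{fig:genus2} shows the outcome in genus two.

\begin{figure}[h]
\[
\begin{array}{c|ccccccc}
k\backslash i&0&1&2&3&4&5&6\\ \hline
0&4\\
1&1&10&1\\
2&1&4&18&3\\
3&1&4&12&35&10\\
4&1&4&6&19&54&18\\
5&1&4&6&16&52&97&34
\end{array}
\]
\caption{The nonzero Betti numbers $\beta_i(\Sect_k(E))$ for $g=2$ and $k\leq5$.}\label{fig:genus2}
\end{figure}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin with the deferred lemma. Its third part is a dimension count in the manner of Laumon \cite{Laumon}, which we include because we need it in positive characteristic.

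\begin{proof}[Proof of Lemma \ref{lem:unobstructed}]
The cokernel of $s:H^1(\OO)\to H^1(E\otimes L)$ is
\[H^1((E\otimes L)/\OO)=\mathrm{Ext}^1(L^{-1},E/L^{-1}),\]
the usual obstruction space for the Quot scheme. Where it vanishes, the Quot scheme is smooth over the base, of relative dimension $\chi((E\otimes L)/\OO)$. Its dimension is upper semicontinuous. Over a Noetherian base, only finitely many of the schemes $Q_e(E_I)$ with $e\geq0$ are nonempty, and each is proper. This proves (1).

By Serre duality, $(L,s)$ is obstructed exactly when there is a nonzero map $v:E\to L^{-1}\otimes K$ with $v\circ s=0$. In that case $s\circ v$ is a nonzero Higgs field of square zero, which proves (2).

For (3), we may assume that $r\geq2$. Given $s$ and $v$ as above, let $P\subset E$ be the saturation of $L^{-1}$, let $U=\ker v$, and let $P'=E/U$. Then $P\subset U\subset E$ is a flag of subbundles of ranks $1$ and $r-1$, and $v$ gives a nonzero map $P'\to P\otimes K$. In particular, $\delta=\deg P'-\deg P$ is at most $2g-2$.

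Fix the degrees of $P$ and $P'$. The stack of all flags with these degrees is smooth, and its dimension exceeds $\dim\Bun$ by
\begin{multline*}
\chi(\mathcal{H}om(P,U/P))+\chi(\mathcal{H}om(U/P,P'))+\chi(\mathcal{H}om(P,P'))\\
=(r-2)(\delta+2-2g)+(\delta+1-g).
\end{multline*}
It maps smoothly to $\Pic^{2g-2-\delta}(C)$ by the line bundle $P\otimes K\otimes P'^{-1}$. The effective classes there have codimension at least $\delta+2-g$. Thus the flags arising from obstructed pairs lie in a substack of dimension at most
\[\dim\Bun+(r-2)(\delta+2-2g)-1<\dim\Bun.\]
This substack is representable over $\Bun$, so its image is not dense. Over a quasi-compact open substack of $\Bun$, the degree of $P$ is bounded above and that of $P'$ is bounded below. Since $\delta\leq 2g-2$, only finitely many degrees occur, and the first claim of (3) follows.

Finally, the stack of data on a fixed pointed curve is irreducible, and each map $\DD\mapsto E_I$ is surjective onto the corresponding stack $\Bun$. The preimages of the dense open substacks just found therefore have a common point.
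\end{proof}

Next we show that the spaces $S^n(\DD)$ specialize well, although they are not proper.

\begin{proposition}\label{prop:family}
Let $T$ be as in Section \ref{subsec:specialization}, and let $\DD$ be a family of unobstructed data over $T$. Let $\widetilde J\to J$ be a finite \'etale $G$-torsor, where $G$ is abelian of order prime to $\ell$. Then all geometric fibers of $S^n(\DD)\times_J\widetilde J\to T$ have the same $\ell$-profinite homotopy type.
\end{proposition}
\begin{proof}
Choose $\F$ to contain the $|G|$th roots of unity. Each character $\psi:G\to\F^\times$ defines a local system $\LL_\psi$ on $J$. Its pullback under addition $J\times_TJ\to J$ is $\LL_\psi\boxtimes\LL_\psi$. Indeed, this holds on the closed fiber by the K\"unneth formula for fundamental groups of proper varieties, and hence over $T$ by (E2).

Use a section of $C\to T$ to identify each $\Pic^d$ with $J$. Call a scheme over $J$, with structure map $f$ to $T$, \emph{good} if $Rf_!\LL_\psi$ is constant for every $\psi$. By (E1), a scheme that is smooth and proper over $T$ is good. If two of a scheme, a closed subscheme, and its complement are good, then so is the third.

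The scheme $Q_e^\circ$ is the complement in $Q_e(E)$ of the closed subschemes $Q_e(E_{\{i\}})$, whose intersections are the $Q_e(E_I)$. For $e\geq0$ these are smooth and proper by Lemma \ref{lem:unobstructed}(1), so $Q_e^\circ$ is good by Mayer--Vietoris. In the same way $X^{(j)}$ is good, being the complement in $C^{(j)}$ of divisors whose intersections are the $C^{(j-|I|)}$.

We claim that $S_e^n$ is good for every $e\geq0$. It is empty for large $e$, and we argue by descending induction. Consider the map
\[
\mu_j:X^{(j)}\times_TQ^\circ_{e+nj}\to Q_e^\circ,\qquad (D,L,s)\mapsto(L(nD),s).
\]
It is the restriction over $Q^\circ_e$ of a proper quasi-finite map $C^{(j)}\times_TQ_{e+nj}(E)\to Q_e(E)$, so it is finite. Let $Z_j$ be its image. Then $Q_e^\circ=Z_0\supset Z_1\supset\cdots$ is a finite filtration by closed sets, and $Z_0\setminus Z_1=S^n_e$.

The zero divisor of a section is uniquely of the form $nD+D'$, where $D$ and $D'$ are effective and the multiplicities of $D'$ are less than $n$. Hence $\mu_j$ restricts to a finite map
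\[X^{(j)}\times_TS^n_{e+nj}\to Q_e^\circ\setminus Z_{j+1}\]
that is injective on geometric points. It is therefore a universal homeomorphism onto $Z_j\setminus Z_{j+1}$, and it does not affect $Rf_!$. The pullback of $\LL_\psi$ along it is $\LL_{\psi^n}\boxtimes\LL_\psi$. By the K\"unneth formula and the inductive hypothesis, $Z_j\setminus Z_{j+1}$ is good for $j\geq1$. Since $Q_e^\circ$ is good, so is $S_e^n$.

The direct image of $\F$ from $\widetilde J$ to $J$ is $\bigoplus_\psi\LL_\psi$. Thus the smooth $T$-scheme $S^n_0\times_J\widetilde J$ satisfies the hypothesis of Lemma \ref{lem:specialization}.
\end{proof}

\begin{corollary}\label{cor:independent}
Fix a type $(g,m,r,k)$, integers $n,N\geq1$, and a prime $\ell\nmid N$. Let $\DD$ be an unobstructed datum of this type over $\C$ or over $\overline\F_p$ with $p\neq\ell$, and let $\phi$ be Lagrangian of level $N$. Then the $\ell$-profinite homotopy type of $S^n(\DD)_\phi$ does not depend on $\DD$, on $\phi$, or on the field.
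\end{corollary}
\begin{proof}
Over $\C$, the stack of pointed curves with a Lagrangian tuple of level $N$ is smooth, and it is connected by the transitivity noted in Section \ref{subsec:covers}. The stack of pairs $(\DD,\phi)$ is smooth over it with connected fibers, and so is irreducible. Its unobstructed locus is open, hence connected. Applying Proposition \ref{prop:family} to the strict henselizations of a smooth atlas, we see that the $\ell$-profinite homotopy type is unchanged under specialization. It is therefore constant on this locus.

Now let $(\DD,\phi)$ be defined over $\overline\F_p$, and let $T$ be the spectrum of the ring of Witt vectors of $\overline\F_p$. The curve and the bundle lift to $T$, because the obstructions lie in second coherent cohomology groups of a curve and formal lifts are algebraizable. The points $x_i$ and the maps $\lambda_i$ lift as well. By Lemma \ref{lem:unobstructed}(1), the lifted family is unobstructed.

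The cover $J_\phi$ lifts by (E2). The lift is smooth and proper over $T$ with connected closed fiber, so its geometric generic fiber is connected. The products $\phi_i\smile\phi_j$ vanish on the lifted curve, again by (E2). Thus $\phi$ remains Lagrangian on the geometric generic fiber. The field of definition of this fiber is isomorphic to $\C$, so Proposition \ref{prop:family} reduces us to the first case.
\end{proof}

With $g$, $m$, $k$, and $\ell$ fixed, we denote this common homotopy type by $\mathcal{S}(r,n,N)$. The Frobenius map will allow us to move a prime power from the first entry to the other two.

\begin{proposition}\label{prop:frobenius}
Let $q$ be a power of a prime $p\nmid N$, and suppose that $\ell\nmid pN$. Then
\[\mathcal{S}(qr,n,N)=\mathcal{S}(r,qn,qN).\]
\end{proposition}
\begin{proof}
Choose an ordinary curve $C$ of genus $g$ over $\overline\F_p$; such curves exist in every genus \cite{Koblitz}. By Lemma \ref{lem:unobstructed}(3), it carries an unobstructed datum $\DD$ of type $(g,m,r,k)$. Choose also a Lagrangian tuple $\phi$ of level $N$.

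Let $F:C\to C'$ be the relative Frobenius map of degree $q$. It is finite and flat, it is a universal homeomorphism, and $F^*(F(x))=qx$ as divisors. Since $C$ is ordinary, the map $F^*:H^1(C',\OO)\to H^1(C,\OO)$ is bijective, and pullback of line bundles is an \'etale isogeny $V:J'\to J$ with kernel $(\Z/q)^g$.

Define a datum $\DD'$ on $C'$ as follows. Its points are the $F(x_i)$, its bundle is $F_*E$, and its linear maps are obtained by applying $F_*$ to the surjections from $E$ onto skyscraper sheaves given by the $\lambda_i$. Since $\chi(F_*E)=\chi(E)$, it has type $(g,m,qr,k)$. Moreover $(F_*E)_I=F_*(E_I)$. For a line bundle $L$ on $C'$, the projection formula gives
\begin{equation}\label{eq:projection}
H^i(C',F_*E_I\otimes L)=H^i(C,E_I\otimes F^*L).
\end{equation}

We first check that $\DD'$ is unobstructed. Let $\deg L\leq0$, and let $s'$ and $s$ be nonzero sections corresponding under \eqref{eq:projection}. The map on $H^1$ induced by $s'$ is the composite
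\[H^1(C',\OO)\xrightarrow{F^*}H^1(C,\OO)\xrightarrow{s}H^1(C,E_I\otimes F^*L).\]
The first arrow is bijective. The second is surjective because $\DD$ is unobstructed and $\deg F^*L\leq0$.

Next, the projection formula holds in families, so $(L,s')\mapsto((F^*L,s),L)$ is an isomorphism
\[Q_0(F_*E)\cong Q_0(E)\times_JJ'.\]
Under it, the conditions imposed by the $\lambda_i$ correspond. Applying \eqref{eq:projection} to $L(-nF(x))$, we see that $s'$ vanishes to order at least $n$ at $F(x)$ exactly when $s$ vanishes to order at least $qn$ at $x$. Therefore
\begin{equation}\label{eq:iso}
S^n(\DD')\cong S^{qn}(\DD)\times_JJ'.
\end{equation}

It remains to identify the covers. The tuple classifying $V$ is Lagrangian of level $q$, since $J'$ is connected and $H^2(C;\Z/q)=0$ by Artin--Schreier theory. As $q$ and $N$ are coprime, it combines with $\phi$ to give a Lagrangian tuple $\widehat\phi$ of level $qN$. On the other side, let $\phi'=V^*\phi$. The composite of the norm map $J\to J'$ with $V$ is multiplication by $q$. Hence the ring isomorphism $F^*:H^*(C';\Z/N)\to H^*(C;\Z/N)$ carries $\phi'$ to $q\phi$, and $\phi'$ is Lagrangian of level $N$. Pulling back $J_\phi$ to both sides of \eqref{eq:iso} gives
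\[S^n(\DD')_{\phi'}\cong S^{qn}(\DD)_{\widehat\phi}.\]
By Corollary \ref{cor:independent}, these varieties represent the two homotopy types in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $r=q_1\cdots q_a$, where the $q_j$ are powers of distinct primes. Applying Proposition \ref{prop:frobenius} once for each factor gives
\[
\mathcal{S}(r,n,1)=\mathcal{S}(r/q_1,q_1n,q_1)=\cdots=\mathcal{S}(1,rn,r).
\]
The first term is represented by $S^n(\DD)$. Every datum of rank one is unobstructed, so the last term is represented by $B_k^{<rn}(X)_\phi$.
\end{proof}

\section{Proof of Theorem \ref{thm:twisted}}\label{sec:twisted}

We use a simplicial resolution of the discriminant, of the kind employed in \cite{Vassiliev,Banerjee}. The linear algebra that results is the same as in B\"odigheimer--Cohen \cite{BC}.

Suppose first that $m\leq1$. Since $\psi$ is nontrivial, $H_c^*(X;\Q_\psi)$ is concentrated in degree one; call this group $W$. Since $\psi^2=1$, the cup product is an alternating form on $W$ with values in $H_c^2(X;\Q)=\Q$. Its radical has dimension $m$, and the quotient by the radical is the symplectic space $W_0=H^1(C;\Q_\psi)$, of dimension $2g-2$. Write $\iota:\Lambda^jW\to\Lambda^{j-2}W$ for contraction with this form. On $\Lambda^jW_0$, contraction is surjective for $j\leq g$ and injective for $j\geq g$. The kernel and cokernel of $\iota$ on $\Lambda W$, graded by exterior degree, therefore have the Poincar\'e series
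\begin{equation}\label{eq:kercoker}
(1+u)^mA(u)\qquad\text{and}\qquad(1+u)^mu^{-2}A^*(u).
\end{equation}

\begin{lemma}\label{lem:ss}
For $m\leq1$, the sum $\bigoplus_kH_c^*(B_k(X);\Q_\psi)$ is isomorphic to the cohomology of
\[
\Lambda H_c^0(X)\otimes\Sym H_c^1(X)\otimes\Lambda H_c^2(X)\otimes\Lambda W
\]
with differential $\omega\iota$, where $\omega$ is multiplication by a generator of $H^2_c(X)$. Here $W$ has cohomological degree $1$ and contributes $1$ to $k$, while $H_c^j(X)$ has degree $j+1$ and contributes $2$ to $k$.
\end{lemma}
\begin{proof}
Consider the finite maps
\[\pi_e:X^e\times X^{(k-2e)}\to X^{(k)},\qquad(z_1,\dots,z_e,D)\mapsto D+2\sum z_i.\]
Let $\mathcal{C}^e$ be the summand of $\pi_{e*}\Q$ on which the symmetric group on $e$ letters acts by its sign. With alternating sums of face maps as differentials, the stalk of $\mathcal{C}^\bullet$ at a divisor is the augmented cochain complex of the simplex on its set of multiple points. Hence $\mathcal{C}^\bullet$ resolves the extension by zero of the constant sheaf on $B_k(X)$.

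Tensor this resolution with $\Q_\psi$. The pullback of $\Q_\psi$ along $\pi_e$ is $\Q\boxtimes\Q_\psi$, because $\psi^2=1$. By the K\"unneth formula, $H_c^*(X^{(j)};\Q_\psi)=\Lambda^jW$, in degree $j$. Thus the first page of the hypercohomology spectral sequence is the displayed space. The differential $d_1$ is built from the pullback along $X\times X^{(j-2)}\to X^{(j)}$, which is computed by restricting to the diagonal in the first two factors of $X^j$. It is therefore $\omega\iota$, up to nonzero scalars.

It remains to show that $d_a=0$ for $a\geq2$. If $m=0$, pass to the double cover defined by $\psi$. The spectral sequence is then seen to be one of mixed Hodge structures in which $E_1^{e,b}$ is a summand of $H^b$ of a smooth projective variety. So $E_1^{e,b}$ is pure of weight $b$, and the higher differentials vanish.

If $m=1$, then $H_c^0(X)=0$. The terms of $E_2$ coming from $\ker\iota$ have total degree $k$, and those coming from $\mathrm{coker}\,\iota$ have total degree $k+1$. By \eqref{eq:kercoker}, the former have exterior degree at most $g$ in $W$, and the latter have exterior degree at least $g-1$. Since $d_a$ lowers the exterior degree by $2a$, it vanishes.
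\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twisted}]
Poincar\'e duality identifies $H_c^{2k-i}(B_k(X);\Q_\psi)$ with $H_i(B_k(X);\Q_\psi)$. In this grading, elements of $W$, $H_c^0(X)$, $H_c^1(X)$, and $H_c^2(X)$ contribute the monomials $u$, $tu^2$, $u^2$, and $t^{-1}u^2$, respectively. For $m\leq1$, the formula now follows from Lemma \ref{lem:ss} and \eqref{eq:kercoker}.

To add further punctures, let $X$ be noncompact and let $X'=X\setminus\{x\}$. The complement of $B_k(X')$ in $B_k(X)$ is a smooth divisor isomorphic to $B_{k-1}(X')$. With coefficients in $\Q_\psi$, we have the Gysin sequence
\[
\cdots\to H_{i-1}(B_{k-1}(X'))\to H_i(B_k(X'))\to H_i(B_k(X))\to\cdots.
\]
The identity of $X$ is isotopic through embeddings to a map into $X'$, so the last displayed map is always surjective. Removing $x$ therefore multiplies the generating series by $(1-u)^{-1}$, and the theorem follows by induction on $m$.
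\end{proof}

\end{document}
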